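\documentclass{amsart}
\usepackage{mathtools,amssymb,enumitem,booktabs}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathbb B}
\newcommand{\E}{\mathbb E}
\newcommand{\BetaBall}{\mathrm P\mathbb B^n_{\beta_n}}
\newcommand{\Pyr}{\mathcal P}
\newcommand{\Rail}{\mathcal R}
\newcommand{\Ple}{\mathcal P_{\le1}}
\newcommand{\PGauss}{\mathcal P_{\Gamma^\infty}}
\newcommand{\dH}{d_{\mathbb H}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\arsinh}{arsinh}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title[Railway limits of Poincar\'e beta balls]{Railway Limits of Poincar\'e Beta Balls: Hyperplanes, a Collapsing Sphere, and a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

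\begin{document}

\begin{abstract}
For small beta parameters, rescaled Poincar\'e beta balls converge weakly to a pyramid generated by star-shaped trees. We give a short proof of this theorem of Yokota. For the lower inclusion, the distance to finitely many hyperplanes defines a map onto the tree. For the upper inclusion, we observe that the sphere of hyperbolic radius $\frac12\log n$ concentrates and plays the role of the center. Both constructions give exactly $1$-Lipschitz maps in each dimension, and both work for an arbitrary limiting radial law. We also recover the other three critical-limit regimes and the sharp criterion for the diameter-at-most-one limit.
\end{abstract}

\maketitle

\section{Introduction}

A $1$-Lipschitz function on a high-dimensional unit sphere is close to its mean with high probability. Gromov's theory of mm-spaces \cite{G,S} studies such phenomena by attaching to a space $X$ the pyramid $\Pyr(X)$ of its measure-preserving $1$-Lipschitz images. The weak limits of these pyramids are known in several concrete cases. The spheres $S^n(\sqrt n)$ converge to the pyramid $\PGauss$ generated by the standard Gaussian spaces $\Gamma^k$, $k\ge1$ \cite[Theorem~7.40]{S}. Ellipsoids also have Gaussian limits \cite{KS}, and a convergence theorem for cones shows that rescaled Cauchy spaces concentrate to a half-line \cite{EKM}.

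Yokota \cite{Y1} found tree-like limits in hyperbolic space. Let $\B^n$ be the open unit ball with its Poincar\'e distance $\dH$ of curvature $-1$. For $\beta>0$, put
\[
d\mu_{n,\beta}\coloneqq C_{n,\beta}(1-|x|^2)^{\beta-1}\,dx,\qquad
C_{n,\beta}\coloneqq\frac{\Gamma(n/2+\beta)}{\pi^{n/2}\Gamma(\beta)}.
\]
A positive sequence $(\beta_n)$ defines the \emph{beta balls} $\BetaBall\coloneqq(\B^n,\dH,\mu_{n,\beta_n})$.

Let $\mathsf T_m$ be the tree obtained from $[0,\infty)\times\{1,\dots,m\}$ by gluing the points $(0,i)$ together. The distance between $(u,i)$ and $(v,j)$ is $|u-v|$ if $i=j$, and $u+v$ otherwise. Given a probability measure $\nu$ on $[0,\infty)$ and a probability vector $p=(p_1,\dots,p_m)$ with positive entries, let $T(\nu,p)$ be the mm-space carried by the measure $\nu\otimes\sum_ip_i\delta_i$ on $\mathsf T_m$. Taking the closure in the box distance, set
\[
\Rail(\nu)\coloneqq\overline{\bigcup_{m,p}\Pyr(T(\nu,p))}^{\,\Box}.
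\]
Write $\nu_\lambda$ for the law of $\lambda+\operatorname{Exp}(1)$. The substitution $s=u+\lambda/2$ identifies $T(\nu_{\lambda/2},p)$ with the railway space $T_{m,\lambda}(p_1,\dots,p_m)$ of \cite{Y1}, where $s$ has law $\nu_\lambda$ and the distance across branches is $s+t-\lambda$. The \emph{shifted-exponential railway pyramid} of that paper is therefore
\[
\mathcal P^\star_\lambda=\Rail(\nu_{\lambda/2}).
\]
Our purpose is to give a short proof of its main theorem.

\begin{thm}[Railway-pyramid regime {\cite[Theorem~1.1]{Y1}}]\label{thm:main}
Let $\beta_n\to0$ and $\beta_n\log n\to\lambda\in[0,\infty)$. Then $\Pyr(\beta_n\BetaBall)$ converges weakly to $\mathcal P^\star_\lambda$.
\end{thm}

The beta density enters only through the limit law of the radius, so the argument proves the following statement.

\begin{thm}[General radial laws]\label{thm:general}
Let $\mu_n$ be a rotation-invariant probability measure with full support on $\B^n$, and let $\mathbf R_n$ be the hyperbolic distance from the origin to a point with law $\mu_n$. Suppose that $0<\eps_n\to0$ and that the law of
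\[
\eps_n\bigl(\mathbf R_n-\tfrac12\log n\bigr)
\]
converges weakly to a probability measure $\nu$ on $[0,\infty)$. Then $\Rail(\nu)$ is a pyramid, and $\Pyr(\B^n,\eps_n\dH,\mu_n)$ converges weakly to $\Rail(\nu)$.
\end{thm}

Table~\ref{tab:regimes} lists the four regimes of \cite{Y1}, in the notation
\[
\mathcal A_n\coloneqq\frac{\sqrt{n+2\beta_n}}{\beta_n},\qquad \mathcal L_n\coloneqq2\log\mathcal A_n.
\]
Theorems~\ref{thm:main} and~\ref{thm:general} are proved in Section~\ref{sec:railway}. Sections~\ref{sec:other} and~\ref{sec:sharp}, which are not needed for them, treat the other rows and the sharpness of the second row.

\begin{table}[ht]
\centering
\begin{tabular}{@{}lccc@{}}
\toprule
condition & scale & limit & theorem\\
\midrule
$\beta_n\to0$, $\beta_n\log n\to\lambda<\infty$ & $\beta_n$ & $\mathcal P_\lambda^\star$ & \ref{thm:main}\\
$\beta_n/\sqrt n\to0$, $\beta_n\log n\to\infty$ & $\mathcal L_n^{-1}$ & $\Ple$ & \ref{thm:diam}\\
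$\sqrt n/\beta_n\to a\in(0,\infty)$ & $1$ & $F_a(\PGauss)$ & \ref{thm:gauss}\\
$\sqrt n/\beta_n\to0$ & $\mathcal A_n^{-1}$ & $\PGauss$ & \ref{thm:gauss}\\
\bottomrule
\end{tabular}
\medskip
\caption{Yokota's classification. Here $\Ple$ is the pyramid of mm-spaces of diameter at most $1$, and $F_a(t)\coloneqq2\arsinh(at/2)$ acts on distances.}
\label{tab:regimes}
\end{table}

Each inclusion comes from one construction. For the lower inclusion, we cut the ball into wedges of angles $2\pi p_i$ and record the wedge containing a point, together with its distance to the cutting hyperplanes. For the upper inclusion, we examine a $1$-Lipschitz map on the sphere of radius $\frac12\log n$, although the measure may lie far outside it. The map is nearly constant there. A small translation of its values along each ray makes it exactly constant there, and any finite set of rays then defines a $1$-Lipschitz map on a tree. Since $\Rail(\nu)$ allows any number of branches, the rays can be chosen with $n$ fixed.

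The proof in \cite[Sections~3, 6.2 and~6.3]{Y1} rests on two-sided distance asymptotics in compact radial windows. Its lower inclusion uses separated spherical blocks, domination with additive error, and a diagonal extraction. Its upper inclusion takes an Arzel\`a--Ascoli limit of distributions of radial profiles, derives a constraint on the support of the limit, quantizes it, and extends the resulting map. The two constructions above replace all these steps. We keep from \cite{Y1} the division into two inclusions, the use of measurements and of the spectral gap of the sphere, and the idea of reading rays as branches.

The closest other work is Yokota's companion paper \cite{Y2}. Its Theorem~1.1 contains the case of Theorem~\ref{thm:general} in which $\nu$ is a point mass, proved by separation distances. It introduces the effective radius, which accounts for the shift by $\frac12\log n$, and computes the limit law of the signed distance to one hyperplane. Our wedge map extends that observable to any number of branches and arbitrary weights. A directed star limit for the Funk metric is obtained in \cite{Y3}, again through radial profiles. No result of \cite{Y1,Y2,Y3} is assumed below.

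\section{Preliminaries}

\subsection{mm-Spaces and the box distance}

\begin{defn}[mm-Space and Lipschitz order {\cite[Section~2.1]{OS}}]
An \emph{mm-space} $X$ is a complete separable metric space $(X,d_X)$ with a Borel probability measure $\mu_X$. We identify it with the support of $\mu_X$ and work up to measure-preserving isometry. We write $Y\prec X$ if a $1$-Lipschitz map $X\to Y$ pushes $\mu_X$ to $\mu_Y$. Put $\Pyr(X)\coloneqq\{Y\mid Y\prec X\}$ and $cX\coloneqq(X,cd_X,\mu_X)$.
\end{defn}

\begin{defn}[Box distance {\cite[Definition~2.16]{OS}}]
The number $\Box(X,Y)$ is the infimum of those $\delta>0$ for which there are measure-preserving Borel maps from $[0,1)$ to $X$ and to $Y$, and a Borel set $I\subset[0,1)$ of measure at least $1-\delta$, such that the two pulled-back distances differ by at most $\delta$ on $I\times I$.
\end{defn}

We write $\ell_\infty^N\coloneqq(\R^N,\|\cdot\|_\infty)$ and denote the Prokhorov distance by $d_P$. If the distance between two random points tends to $0$ in probability, then the Prokhorov distance between their laws tends to $0$.

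\subsection{Pyramids}

\begin{defn}[Pyramids and weak convergence {\cite[Definitions~2.21, 2.23 and~2.26]{OS}}]
A \emph{pyramid} is a nonempty $\Box$-closed family of mm-spaces that is downward closed and upward directed for $\prec$. Pyramids $\mathcal P_n$ \emph{converge weakly} to a pyramid $\mathcal P$ if $\Box(Y,\mathcal P_n)\to0$ for $Y\in\mathcal P$ and $\liminf_n\Box(Y,\mathcal P_n)>0$ for $Y\notin\mathcal P$. The \emph{measurement} $\mathcal M(\mathcal P;N,R)$ is the set of probability measures $\eta$ on $[-R,R]^N$ with $(\ell_\infty^N,\eta)\in\mathcal P$.
\end{defn}

We use three standard facts.
\begin{enumerate}[label=(P\arabic*),leftmargin=3em]
\item For probability measures $\mu,\mu'$ on a complete separable metric space $Z$, one has $\Box((Z,\mu),(Z,\mu'))\le2d_P(\mu,\mu')$ \cite[Lemma~2.17]{OS}.
\item Weak convergence is induced by a metric $d_\Pi$ that makes the set of pyramids compact and satisfies $d_\Pi(\Pyr(X),\Pyr(Y))\le\Box(X,Y)$ \cite[Proposition~2.20 and Theorem~2.24]{OS}.
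\item One has $\mathcal P_n\to\mathcal P$ weakly if and only if $\mathcal M(\mathcal P_n;N,R)\to\mathcal M(\mathcal P;N,R)$ in the Hausdorff distance of $d_P$ for all $N$ and $R$ \cite[Lemma~3.6]{OS}.
\end{enumerate}
They give the following routine criterion.

\begin{lem}\label{lem:criterion}
Let $\mathcal F$ be a family of mm-spaces, and let $\mathcal P$ be the $\Box$-closure of $\bigcup_{T\in\mathcal F}\Pyr(T)$. Suppose that a sequence $(X_n)$ has the following properties.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Every $T\in\mathcal F$ is the box limit of some spaces $T_n\prec X_n$.
\item For every $N$ and all $1$-Lipschitz maps $f_n\colon X_n\to\ell_\infty^N$, there are measures $\eta_n$ with $(\ell_\infty^N,\eta_n)\in\mathcal P$ and $d_P((f_n)_*\mu_{X_n},\eta_n)\to0$.
\end{enumerate}
Then $\mathcal P$ is a pyramid and $\Pyr(X_n)\to\mathcal P$ weakly.
\end{lem}

\begin{proof}
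By (P2), it suffices to show that each subsequential limit $\mathcal Q$ equals $\mathcal P$. By (a), $\mathcal F\subset\mathcal Q$, so $\mathcal P\subset\mathcal Q$.

Let $Y\in\mathcal Q$, take a dense sequence $(y_j)$ in $Y$, and put $\phi_N\coloneqq(\min\{d_Y(\cdot,y_j),N\})_{j\le N}$. Then $(\phi_N)_*\mu_Y\in\mathcal M(\mathcal Q;N,N)$. By (P3), this measure is the limit along the subsequence of measures $(f_n)_*\mu_{X_n}$ with $f_n$ $1$-Lipschitz. Hence (b) and (P1) give $Y_N\coloneqq(\ell_\infty^N,(\phi_N)_*\mu_Y)\in\mathcal P$. As $N\to\infty$, the function $\|\phi_N(y)-\phi_N(y')\|_\infty$ increases to $d_Y(y,y')$, uniformly on compact sets by Dini's theorem. Since $\mu_Y$ is tight, $\Box(Y_N,Y)\to0$, and so $Y\in\mathcal P$.
\end{proof}

\section{Railway-pyramid regime}\label{sec:railway}

Let $n\ge2$, and write $(r,\theta)$ for the point $\tanh(r/2)\theta$, where $r\ge0$ and $\theta\in S^{n-1}$. In these coordinates the hyperbolic metric is $dr^2+\sinh^2r\,d\theta^2$. A random point with rotation-invariant law can be written $(\mathbf R_n,\Theta_n)$, where $\Theta_n$ has the uniform law $\sigma_{n-1}$ and is independent of $\mathbf R_n$. We first find the limit of the radius in the beta case.

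\begin{lem}[Radial limit]\label{lem:radial}
If $\beta_n\to0$ and $\beta_n\log n\to\lambda\in[0,\infty)$, then under $\mu_{n,\beta_n}$ the law of $\beta_n\mathbf R_n$ converges weakly to $\nu_\lambda$.
\end{lem}

\begin{proof}
Put $\mathbf S_n\coloneqq-\log(1-|x|^2)$, where $x$ has law $\mu_{n,\beta_n}$. Since $\mathbf R_n=\log\frac{1+|x|}{1-|x|}$, we have $0\le\mathbf R_n-\mathbf S_n\le\log4$, so it suffices to treat $\beta_n\mathbf S_n$. For $t>-\beta_n$,
\begin{equation}\label{eq:laplace}
\E e^{-t\mathbf S_n}=\frac{C_{n,\beta_n}}{C_{n,\beta_n+t}}
=\frac{\Gamma(\beta_n+t)}{\Gamma(\beta_n)}\cdot\frac{\Gamma(n/2+\beta_n)}{\Gamma(n/2+\beta_n+t)}.
\end{equation}
Take $t=z\beta_n$ with $z\ge0$ fixed. The first factor tends to $1/(1+z)$, because $y\Gamma(y)\to1$ as $y\downarrow0$. Since $(\log\Gamma)'(y)=\log y+O(1)$ for $y\ge1$, the second factor is $\exp(-z\beta_n(\log n+O(1)))$, which tends to $e^{-\lambda z}$. The limit $e^{-\lambda z}/(1+z)$ is the Laplace transform of $\nu_\lambda$.
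\end{proof}

For the next two propositions, assume the hypotheses of Theorem~\ref{thm:general} and put
\[
X_n\coloneqq(\B^n,\eps_n\dH,\mu_n),\qquad\rho_n\coloneqq\tfrac12\log n,\qquad\mathbf U_n\coloneqq\eps_n(\mathbf R_n-\rho_n).
\]
By Skorokhod's representation theorem, we may assume that $\mathbf U_n\to\mathbf U$ almost surely, where $\mathbf U\ge0$ has law $\nu$. We take $\Theta_n$ independent of $(\mathbf U_n,\mathbf U)$.

\begin{prop}[Lower inclusion]\label{prop:lower}
Every $T(\nu,p)$ is the box limit of some spaces $T_n\prec X_n$.
\end{prop}

\begin{proof}
Cut $\R^2$ along $m$ rays from the origin into half-open sectors of angles $2\pi p_1,\dots,2\pi p_m$, and assign the origin to the first sector. For $x\in\R^n$, let $\iota(x)$ be the index of the sector containing $(x_1,x_2)$. Let $e_1,\dots,e_m\in\R^2\subset\R^n$ be unit normals to the rays. Put $W\coloneqq\B^n\cap\bigcup_je_j^\perp$ and define
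\[
\Phi_n\colon X_n\to\mathsf T_m,\qquad\Phi_n(x)\coloneqq\bigl(\eps_n\dH(x,W),\iota(x)\bigr).
\]
This map is $1$-Lipschitz. For two points with the same index, this is the triangle inequality. If $\iota(x)\ne\iota(y)$, the geodesic from $x$ to $y$ meets $W$, because $\iota$ is locally constant off $W$. In that case $\dH(x,y)\ge\dH(x,W)+\dH(y,W)$.

Let $h\coloneqq\dH((r,\theta),W)$ and $a\coloneqq\min_j|\langle\theta,e_j\rangle|\le1$. The sine rule for hyperbolic right triangles gives $\sinh h=a\sinh r$. Thus $0\le h\le r$, and
\[
e^h-ae^r=e^{-h}-ae^{-r}\in[0,1].
\]
It follows that $\max\{1,ae^r\}\le e^h\le2\max\{1,ae^r\}$. For $a>0$, this says that $h$ is within $\log2$ of $\max\{0,r+\log a\}$. Evaluating at $(\mathbf R_n,\Theta_n)$ and using $\mathbf U\ge0$, we obtain
\begin{equation}\label{eq:wall}
\bigl|\eps_n\dH((\mathbf R_n,\Theta_n),W)-\mathbf U\bigr|
\le|\mathbf U_n-\mathbf U|+\eps_n|\log\xi_n|+\eps_n\log2,
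\end{equation}
where $\xi_n\coloneqq\sqrt n\min_j|\langle\Theta_n,e_j\rangle|$.

For a standard Gaussian vector $\mathbf G$ in $\R^n$, the variable $\xi_n$ has the law of $(\sqrt n/|\mathbf G|)\min_j|\langle\mathbf G,e_j\rangle|$. The first factor tends to $1$ in probability. The second is almost surely positive, and its law does not depend on $n$. Hence the right-hand side of \eqref{eq:wall} tends to $0$ in probability. The left-hand side is the distance in $\mathsf T_m$ from $\Phi_n(\mathbf R_n,\Theta_n)$ to $(\mathbf U,\iota(\Theta_n))$, whose law is $\nu\otimes\sum_ip_i\delta_i$. By (P1), the spaces $T_n\coloneqq(\mathsf T_m,(\Phi_n)_*\mu_n)$ converge to $T(\nu,p)$.
\end{proof}

The upper inclusion uses the Poincar\'e inequality on $S^{n-1}$, whose first nonzero Laplace eigenvalue is $n-1$: a function that is $L$-Lipschitz for the geodesic distance has variance at most $L^2/(n-1)$.

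\begin{prop}[Upper inclusion]\label{prop:upper}
Fix $N$, and let $f_n\colon X_n\to\ell_\infty^N$ be $1$-Lipschitz. There are measures $\eta_n$ such that $(\ell_\infty^N,\eta_n)\in\Rail(\nu)$ and $d_P((f_n)_*\mu_n,\eta_n)\to0$.
\end{prop}

\begin{proof}
Put $c_n\coloneqq\E f_n(\rho_n,\Theta_n)$. Each coordinate of $\theta\mapsto f_n(\rho_n,\theta)$ is $(\eps_n\sinh\rho_n)$-Lipschitz on $S^{n-1}$, and $\sinh^2\rho_n\le n/4\le n-1$. The Poincar\'e inequality gives
\begin{equation}\label{eq:center}
\E\|f_n(\rho_n,\Theta_n)-c_n\|_\infty^2\le N\eps_n^2.
\end{equation}
Translate the values along each ray so that they start at $c_n$:
\[
g_n(u,\theta)\coloneqq f_n(\rho_n+u/\eps_n,\theta)-f_n(\rho_n,\theta)+c_n\qquad(u\ge0,\ \theta\in S^{n-1}).
\]
Let $\eta_n\coloneqq(g_n)_*(\nu\otimes\sigma_{n-1})$, which is the law of $g_n(\mathbf U,\Theta_n)$. Since $\mathbf R_n=\rho_n+\mathbf U_n/\eps_n$,
\[
\|f_n(\mathbf R_n,\Theta_n)-g_n(\mathbf U,\Theta_n)\|_\infty
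\le|\mathbf U_n-\mathbf U|+\|f_n(\rho_n,\Theta_n)-c_n\|_\infty.
\]
By \eqref{eq:center}, this tends to $0$ in probability. Hence $d_P((f_n)_*\mu_n,\eta_n)\to0$.

Now fix $n$, and let $\tau=\sum_{i=1}^mp_i\delta_{\theta_i}$ be a finitely supported probability measure on $S^{n-1}$, with all $p_i>0$. The curves $g_n(\cdot,\theta_i)$ are $1$-Lipschitz and all start at $c_n$. Therefore $(u,i)\mapsto g_n(u,\theta_i)$ is a $1$-Lipschitz map on $\mathsf T_m$, and
\[
\bigl(\ell_\infty^N,(g_n)_*(\nu\otimes\tau)\bigr)\prec T(\nu,p).
\]
Let $\tau$ converge weakly to $\sigma_{n-1}$. Since $g_n$ is continuous, $(g_n)_*(\nu\otimes\tau)$ converges weakly to $\eta_n$. By (P1), $(\ell_\infty^N,\eta_n)$ belongs to the box-closed family $\Rail(\nu)$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:general} and~\ref{thm:main}]
Propositions~\ref{prop:lower} and~\ref{prop:upper} are the two hypotheses of Lemma~\ref{lem:criterion} for the family of all $T(\nu,p)$. This proves Theorem~\ref{thm:general}. For Theorem~\ref{thm:main}, take $\mu_n=\mu_{n,\beta_n}$ and $\eps_n=\beta_n$. By Lemma~\ref{lem:radial}, the law of $\beta_n(\mathbf R_n-\frac12\log n)$ converges to $\nu_{\lambda/2}$, so the limit is $\Rail(\nu_{\lambda/2})=\mathcal P_\lambda^\star$.
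\end{proof}

\section{The remaining critical-limit regimes}\label{sec:other}

The statements in this section and the next are also due to Yokota \cite[Sections~4 and~5]{Y1}.

\subsection{Diameter-at-most-one regime}

This is the case $\nu=\delta_{1/2}$ of Theorem~\ref{thm:general}.

\begin{thm}\label{thm:diam}
Let $\beta_n/\sqrt n\to0$ and $\beta_n\log n\to\infty$. Then $\Pyr(\mathcal L_n^{-1}\BetaBall)\to\Ple$ weakly.
\end{thm}

\begin{proof}
The spaces $T(\delta_{1/2},p)$ are the finite spaces whose nonzero distances all equal $1$. They dominate exactly the finite members of $\Ple$, and these are dense in $\Ple$ by (P1). Thus $\Rail(\delta_{1/2})=\Ple$.

The function $\psi\coloneqq(\log\Gamma)'$ satisfies $0\le\log y-\psi(y)\le y^{-1}$ and $0<\psi'(y)\le y^{-1}+y^{-2}$ for $y>0$. Differentiating the logarithm of \eqref{eq:laplace} at $t=0$ gives
\[
\E\mathbf S_n=\psi(n/2+\beta_n)-\psi(\beta_n),\qquad\operatorname{Var}\mathbf S_n\le\psi'(\beta_n).
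\]
Since $\beta_n/n\to0$, we have $\log\frac{n/2+\beta_n}{\beta_n}=\frac12\log n+\frac12\mathcal L_n+O(1)$. Hence
\[
\E\bigl|\mathbf R_n-\tfrac12\log n-\tfrac12\mathcal L_n\bigr|=O(1+\beta_n^{-1}).
\]
Now $\mathcal L_n\ge\log(n/\beta_n^2)\to\infty$. Separating the cases $\beta_n\le1$ and $\beta_n>1$ gives, for large $n$, $\beta_n\mathcal L_n\ge\min\{\beta_n\log n,\mathcal L_n\}\to\infty$. Thus $\mathcal L_n^{-1}(\mathbf R_n-\frac12\log n)\to\frac12$ in probability, and Theorem~\ref{thm:general} applies with $\eps_n=\mathcal L_n^{-1}$.
\end{proof}

\subsection{The two Gaussian regimes}

Let $F$ be a continuous metric-preserving function, that is, one for which $F\circ d$ is a metric whenever $d$ is. Put $F(X)\coloneqq(X,F\circ d_X,\mu_X)$, and let $F(\mathcal P)$ be the box closure of $\bigcup_{X\in\mathcal P}\Pyr(F(X))$. The functions $F_a$ are metric preserving because they are increasing, concave, and vanish at $0$. As in \cite{Y1}, we use two published theorems.
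\begin{enumerate}[label=(G\arabic*),leftmargin=3em]
\item With the chord distance and the uniform measure, $\Pyr(S^k(\sqrt k))\to\PGauss$ \cite[Theorem~7.40]{S}.
\item Let $H_n$ and $H$ be continuous, nondecreasing, unbounded metric-preserving functions with $H_n\to H$ pointwise. If $\Pyr(Y_n)\to\mathcal P$, then $\Pyr(H_n(Y_n))\to H(\mathcal P)$ \cite[Corollary~1.4(A) and Proposition~4.1]{K}.
\end{enumerate}
We compare $\BetaBall$ with the Euclidean ball carrying the same measure. This avoids the radial central limit theorem and the warped-product estimates of \cite{Y1}.

\begin{thm}\label{thm:gauss}
Let $\sqrt n/\beta_n\to a\in[0,\infty)$. If $a>0$, then $\Pyr(\BetaBall)\to F_a(\PGauss)$ weakly. If $a=0$, then $\Pyr(\mathcal A_n^{-1}\BetaBall)\to\PGauss$ weakly.
\end{thm}

\begin{proof}
We have $\beta_n\to\infty$ and $\mathcal A_n\to a$. Put $D\coloneqq n+2\beta_n$. By the classical beta--gamma representation, $\mu_{n,\beta_n}$ is the law of $\mathbf G/\sqrt{\mathbf Q}$, where $\mathbf Q\coloneqq|\mathbf G|^2+\mathbf V$, the vector $\mathbf G$ is standard Gaussian in $\R^n$, and $\mathbf V$ is an independent $\chi^2$ variable with $2\beta_n$ degrees of freedom. Both $\mathbf Q/D$ and $\mathbf V/(2\beta_n)$ tend to $1$ in probability.

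We claim that $Y_n\coloneqq(\R^n,\sqrt D\,|\cdot|,\mu_{n,\beta_n})$ satisfies $\Pyr(Y_n)\to\PGauss$. The first $j$ coordinates of $\sqrt D\,\mathbf G/\sqrt{\mathbf Q}$ are asymptotically standard Gaussian. By (P1), every subsequential limit contains each $\Gamma^j$, and hence contains $\PGauss$. Conversely, put $k\coloneqq\lfloor D\rfloor$, and let $\mathbf V'$ be a further independent $\chi^2$ variable with $k+1-D\in(0,1]$ degrees of freedom. Then $\sqrt k\,\mathbf G/\sqrt{\mathbf Q+\mathbf V'}$ is distributed as the first $n$ coordinates of a uniform point of $S^k(\sqrt k)$. Its distance from $\sqrt D\,\mathbf G/\sqrt{\mathbf Q}$ is at most
\[
\sqrt D-\sqrt k+\sqrt k\,\mathbf V'/\mathbf Q,
\]
which tends to $0$ in probability. By (P1), (P2) and (G1), every subsequential limit is contained in $\PGauss$. The claim follows.

Apply (G2) to $F_{\mathcal A_n}\to F_a$ if $a>0$, and to $\mathcal A_n^{-1}F_{\mathcal A_n}\to\mathrm{id}$ if $a=0$. This proves the theorem with $\dH$ replaced by $d_n(x,y)\coloneqq F_{\mathcal A_n}(\sqrt D\,|x-y|)$. With $t_n\coloneqq2\beta_n/D$, the two metrics are
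\[
d_n(x,y)=2\arsinh\frac{|x-y|}{t_n},\qquad
\dH(x,y)=2\arsinh\frac{|x-y|}{\sqrt{(1-|x|^2)(1-|y|^2)}}.
\]
Under $\mu_{n,\beta_n}$, the ratio $(1-|x|^2)/t_n$ has the law of $\mathbf V/(t_n\mathbf Q)$, which tends to $1$ in probability. Choose $q_n>1$ with $q_n\to1$ such that the set $K_n$ where this ratio lies in $[q_n^{-1},q_n]$ has measure tending to $1$. Concavity of $\arsinh$ gives $q_n^{-1}d_n\le\dH\le q_nd_n$ on $K_n\times K_n$.

Rescale both metrics as in the statement. If a map $f$ into $[-R,R]^N\subset\ell_\infty^N$ is $1$-Lipschitz for one of them, then $q_n^{-1}f|_{K_n}$ is $1$-Lipschitz for the other. Extend it coordinatewise by McShane's theorem and truncate to $[-R,R]$. The law of the resulting map is within Prokhorov distance $\max\{R(1-q_n^{-1}),1-\mu_{n,\beta_n}(K_n)\}$ of the law of $f$. This bound is independent of $f$ and tends to $0$, so (P3) gives the same weak limit for the two metrics.
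\end{proof}

\section{Sharpness of the diameter-at-most-one condition}\label{sec:sharp}

Necessity can be read off from a single observable, the distance to the origin.

\begin{thm}
Let $\beta_n/\sqrt n\to0$. Then $\Pyr(\mathcal L_n^{-1}\BetaBall)\to\Ple$ weakly if and only if $\beta_n\log n\to\infty$.
\end{thm}

\begin{proof}
One direction is Theorem~\ref{thm:diam}. If $\beta_n\log n\not\to\infty$, pass to a subsequence along which $\beta_n\log n\to\lambda<\infty$. Along it, $\beta_n\to0$ and
\[
\beta_n\mathcal L_n=\beta_n\log(n+2\beta_n)-2\beta_n\log\beta_n\to\lambda.
\]
Thus $x\mapsto\beta_n\dH(0,x)/(\lambda+1)$ is eventually $1$-Lipschitz on $\mathcal L_n^{-1}\BetaBall$. By Lemma~\ref{lem:radial}, whose proof applies along subsequences, its law converges to a measure $\eta$ with unbounded support. By (P1), the box distance from $(\R,\eta)$ to $\Pyr(\mathcal L_n^{-1}\BetaBall)$ tends to $0$ along the subsequence. Since $(\R,\eta)\notin\Ple$, the pyramids do not converge to $\Ple$.
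\end{proof}

\end{document}
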